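\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Optimal length of quantum fingerprints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many qubits quantum fingerprinting needs for a prescribed
error. For $n$-bit messages, error probability $2^{-k}$, and no shared
randomness or entanglement, the optimal total length is
$\Theta(k\log(2n/k))$ qubits, and for $1\ll k\ll n$ it is
$[1+o(1)]\,k\log_2(n/k)$. Our lower bound covers mixed states and arbitrary
measurements, and replaces the known $\Omega(k+\log n)$ by a product. One beam
splitter and two photon counters attain the optimum, with a vanishing
probability of rejecting equal messages. We also prove that two-photon
interference is asymptotically optimal at the error rates it can reach, and we
find the exact minimum one-sided error with shared entanglement.
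\end{abstract}

\maketitle

\emph{Introduction.--}
Quantum signals can be far shorter than the classical signals needed for the
same task. In fingerprinting, where two $n$-bit strings are tested for
equality, $O(\log n)$ qubits~\cite{Buh01} replace $\Omega(\sqrt n)$
bits~\cite{New96,Bab97}. Horn \emph{et al.}~\cite{Hor04}, building on
Ref.~\cite{Bea04}, brought this task to linear optics. With one photonic qubit
per party, their protocol compares two-bit messages with one-sided error
$2/3$, or without error if the parties share an ebit. They left the scaling to
longer fingerprints open.

Later work produced strategies for short messages~\cite{Sco07}, coherent-state
protocols~\cite{Arr14,Lov18} and experiments~\cite{Xu15,Gua16}, but did not
settle the cost of reliability. Error $2^{-k}$ can be reached with
$O(k\log n)$ qubits~\cite{Buh01}, whereas the best lower bound we know of is
$\frac12\log n+k-\log k-O(1)$ qubits per fingerprint~\cite{Alo09,Lal23}. That
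bound comes from one-way communication, where it is nearly
tight~\cite{Lal23}, so a different argument is needed.

Here we close the gap. Specifically, we
(i)~find the optimal fingerprint length, including its leading constant;
(ii)~attain it with a single beam splitter;
(iii)~show that one photon per party is asymptotically optimal in its range of
error rates; and
(iv)~prove that the entanglement-assisted protocol of Ref.~\cite{Hor05} is
exactly optimal.

We use the simultaneous message passing model~\cite{Yao79} with the cast of
Ref.~\cite{Hor04}. Sapna gives $x\in\{0,1\}^n$ to Alice and $y\in\{0,1\}^n$ to
Bob. They send Roger states $\rho_x$ and $\sigma_y$ of $g_A$ and $g_B$ qubits,
on systems $A$ and $B$. These states may be mixed, which accounts for private
randomness. Roger accepts ($z=1$) with probability
$P(x,y)=\Tr[E(\rho_x\otimes\sigma_y)]$, where $0\le E\le I$, and otherwise
rejects ($z=0$). The worst-case guarantee is
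\begin{equation}
P(x,x)\ge1-\eta,\qquad P(x,y)\le\epsilon\quad(x\ne y),
\end{equation}
with $\eta+\epsilon<1$. The error is one-sided if $\eta=0$. Let $G$ be the
least possible value of $g_A+g_B$. Logarithms are to base two, and we write
\begin{equation}
k=\log\frac1\epsilon,\qquad
\kappa=(1-\eta)\log\frac{1-\eta}{\epsilon}+\eta\log\frac{\eta}{1-\epsilon},
\end{equation}
so that $\kappa=k$ for one-sided error.

Our main result is that, for all $k\le n$,
\begin{equation}\label{lower}
G\ge\kappa\log(3n/k)-2 .
\end{equation}
This bound is tight. Uniformly for $\eta\le\frac13$ and
$2^{-n}\le\epsilon\le\frac13$,
\begin{equation}\label{order}
G=\Theta\big(k\log(2n/k)\big),
\end{equation}
and whenever $k\to\infty$, $n/k\to\infty$ and $\eta\to0$,
\begin{equation}\label{sharp}
G=[1+o(1)]\,k\log(n/k).
\end{equation}
Both $\eta=0$ and $\eta=\epsilon$ are included. For example, error $1/n$ costs
$[1+o(1)]\log^2n$ qubits, although $O(\log n)$ suffice for one-way
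communication. For $n=2^{30}$ and one-sided error $2^{-30}$,
Eq.~(\ref{lower}) requires more than 798 qubits. An argument from one-way
communication cannot give more than 96, because a 48-qubit one-way protocol
exists~\cite{Lal23}.

\emph{Encoding.--}
As in Ref.~\cite{Buh01}, we assign to each message a unit vector
$u_x\in\{\pm N^{-1/2}\}^N$ such that
\begin{equation}\label{code}
|u_x\cdot u_y|\le\gamma\quad(x\neq y),\qquad N=\lceil3n/\gamma^2\rceil .
\end{equation}
Such vectors exist for every $0<\gamma<1$. With random signs, a given pair
violates the condition with probability at most $2e^{-\gamma^2N/2}$, and there
are fewer than $4^n/2$ pairs.

Optically, $u_x$ is a pattern of phases on $N$ modes, with creation operator
$\hat a_x^\dagger=\sum_iu_{x,i}\hat a_i^\dagger$. The states of at most $c$
photons in $N$ modes span $\binom{N+c}{c}$ dimensions, so they fit into
\begin{equation}\label{length}
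g\le c\log[e(1+N/c)]+1
\end{equation}
qubits.

\emph{Protocol.--}
The upper bounds in Eqs.~(\ref{order}) and~(\ref{sharp}) follow from a test of
Buhrman \emph{et al.}~\cite{Buh01}, once the length is counted by
Eq.~(\ref{length}). Alice and Bob send $c$ photons each, in the states
$|u_x\rangle^{\otimes c}$ and $|u_y\rangle^{\otimes c}$. Roger accepts if the
$2c$ copies are found in the symmetric subspace. Reference~\cite{Buh01} shows
that $\eta=0$ and that, for $x\ne y$,
\begin{equation}\label{sym}
P(x,y)\le\frac{(1+\gamma)^{2c}}{\binom{2c}{c}}
\le2\sqrt c\,\Big(\frac{1+\gamma}2\Big)^{2c}.
\end{equation}
The choice $\gamma=\frac14$, $c=\Theta(k)$ gives $G=O(k\log(2n/k))$. In the
limit of Eq.~(\ref{sharp}), put $\ell=\log(n/k)$ and $\gamma=1/\ell$. Then
$2c=[1+o(1)]k$ suffices, and
\begin{equation}\label{upper}
G\le2c\,[\ell+2\log\ell+O(1)]=[1+o(1)]\,k\ell .
\end{equation}

This test is a collective measurement on $2c$ photons. We now obtain the same
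length with a beam splitter. Alice prepares the coherent fingerprint of
Ref.~\cite{Arr14}, with mean photon number $\mu$, cut off at $c$ photons:
\begin{equation}
|\alpha_x\rangle=\frac{e^{-\mu/2}}{\sqrt Z}\sum_{i=0}^{c}
\frac{\mu^{i/2}}{i!}(\hat a_x^\dagger)^i|0\rangle .
\end{equation}
Here $Z$ is the probability that a Poisson variable of mean $\mu$ is at most
$c$. Bob does the same for $y$. Roger mixes the two signals on a symmetric
beam splitter and counts the photons in each output port. He accepts if the
dark port is empty \emph{and} the bright port holds at least $T$ photons.

Let $\hat b_x^\dagger$ create a photon with pattern $u_x$ in the bright port.
The output component with $j$ bright photons and no dark photon is
\begin{equation}
\frac{e^{-\mu}}{Z}\Big(\frac\mu2\Big)^{j/2}\sum_{i}
\frac{(\hat b_x^\dagger)^i(\hat b_y^\dagger)^{j-i}}{i!\,(j-i)!}|0\rangle ,
\end{equation}
where both $i$ and $j-i$ lie between $0$ and $c$. By Wick's theorem, the inner
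product of any two terms is a polynomial in $u_x\cdot u_y$ with nonnegative
coefficients. For $x\neq y$ we therefore get an upper bound on the norm by
replacing $u_x\cdot u_y$ with $\gamma$ and removing the cutoff from the sum.
The sum then equals $(\hat b_x^\dagger+\hat b_y^\dagger)^j|0\rangle/j!$, with
squared norm $(2+2\gamma)^j/j!$. Hence
\begin{align}
P(x,y)&\le Z^{-2}\sum_{j\ge T}e^{-2\mu}\frac{(2\mu)^j}{j!}
\Big(\frac{1+\gamma}{2}\Big)^j\nonumber\\
&\le Z^{-2}\Big(\frac{1+\gamma}{2}\Big)^T. \label{bs}
\end{align}

For $x=y$ and no cutoff, the dark port is empty and the bright count is
Poissonian with mean $2\mu$. The cutoff changes the joint state by
$\sqrt{1-Z^2}$ in trace distance. Choose $T=2\mu-\mu^{2/3}$ and
$c=\lceil\mu+\mu^{2/3}\rceil$. Poisson tail bounds then show that both $1-Z$
and $\eta$ are at most $e^{-\Omega(\mu^{1/3})}$. With $\gamma=1/\ell$,
Eq.~(\ref{bs}) gives error $2^{-k}$ for $2\mu=[1+o(1)]k$. Thus
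$2c=[1+o(1)]k$, the length is again that of Eq.~(\ref{upper}), and $\eta\to0$.

The cutoff serves only to make the qubit count finite. Ordinary laser pulses
obey the same error bounds with $Z=1$. If Roger watches only the dark
port~\cite{Arr14}, these pulses have error $e^{-\mu(1-u_x\cdot u_y)}$, so he
needs $2\mu\simeq(2\ln2)k$. The bright-port threshold thus saves about 28\% of
the photons asymptotically, at the price of a small nonzero $\eta$.

\emph{Lower bound.--}
We first prove Eq.~(\ref{lower}) for one-sided error. The idea is to consider
many copies of the fingerprints. Roger's test forces any two blocks of copies
to be correlated, so every doubling of the number of copies lowers the
information per copy by a fixed amount. A single copy must carry enough
information to pay for about $\log(n/k)$ doublings.

Let $X$ be a uniformly random message. A \emph{block} $L$ is a collection of
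copies of $A$ and $B$, prepared independently in the states $\rho_X$ and
$\sigma_X$. Write $\omega_L^x$ for its state given $X=x$, and $\omega_L$ for
the average state. Its Holevo information is
\begin{equation}
\chi(L)=S(\omega_L)-2^{-n}\sum_xS(\omega_L^x),
\end{equation}
where $S$ is the von Neumann entropy. Two disjoint blocks $L$ and $R$ are in a
product state once $X$ is fixed. Therefore
\begin{equation}\label{identity}
\chi(L)+\chi(R)=\chi(LR)+I(L{:}R),
\end{equation}
where $I(L{:}R)=D(\omega_{LR}\|\omega_L\otimes\omega_R)$ and $D$ is the
relative entropy.

Suppose we can form $s$ disjoint pairs, each consisting of a copy of $A$ in
one block and a copy of $B$ in the other. We claim that
\begin{equation}\label{key}
I(L{:}R)\ge\frac\kappa k\min(sk,n)-1 .
\end{equation}
To see this for $\eta=0$, apply Roger's measurement to every pair. In the
state $\omega_{LR}$ the blocks encode the same message, and all $s$ tests
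accept. In the state $\omega_L\otimes\omega_R$ they encode independent
messages. These coincide with probability $2^{-n}$; otherwise each test
accepts independently with probability at most $\epsilon$. Measurement cannot
increase relative entropy, so $I(L{:}R)\ge-\log(\epsilon^s+2^{-n})$. This
implies Eq.~(\ref{key}).

Now let $\chi_t$ be the Holevo information of a block with $t$ copies of $A$
and $t$ copies of $B$. Equations~(\ref{identity}) and~(\ref{key}), with $L=A$,
$R=B$ and $s=1$, give
\begin{equation}\label{first}
\chi(A)+\chi(B)\ge\chi_1+\frac\kappa k\min(k,n)-1 .
\end{equation}
Between two blocks that each have $t$ copies of both systems, we can form
$s=2t$ pairs. Match the copies of $A$ in each block with the copies of $B$ in
the other. The same two equations, divided by $2t$, give
\begin{equation}\label{double}
\frac{\chi_t}{t}\ge\frac{\chi_{2t}}{2t}
+\frac\kappa k\min\Big(k,\frac n{2t}\Big)-\frac1{2t}.
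\end{equation}
We add Eq.~(\ref{first}) to Eq.~(\ref{double}) for $t=1,2,4,\ldots$ and use
$\chi_t\ge0$. The result is
\begin{equation}\label{master}
\chi(A)+\chi(B)\ge\frac\kappa k\sum_{j=0}^\infty\min(k,2^{-j}n)-2 .
\end{equation}
For $k\le n$, write $\log(n/k)=J+\xi$ with $J$ an integer and $0\le\xi<1$. The
sum equals $k(J+1+2^\xi)$. Since $2^\xi\ge1+\xi\ln2$, we have
$1+2^\xi-\xi\ge1+\ln2>\log3$, and so
\begin{equation}\label{leak}
\chi(A)+\chi(B)\ge\kappa\log(3n/k)-2 .
\end{equation}
Finally $\chi(A)\le g_A$ and $\chi(B)\le g_B$, which proves
Eq.~(\ref{lower}).

\emph{Two-sided errors.--}
Only the proof of Eq.~(\ref{key}) used $\eta=0$. For $\eta>0$, let
$z_1,\ldots,z_s$ be the outcomes of the $s$ tests, and define
\begin{equation}
f(1)=\frac{1-\eta}\epsilon>1,\qquad f(0)=\frac\eta{1-\epsilon}<1 .
\end{equation}
Put $F=\prod_if(z_i)^\theta$ with $\theta=\min\{1,n/(sk)\}$. Let $p$ and $q$
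be the outcome distributions in the states $\omega_{LR}$ and
$\omega_L\otimes\omega_R$.

Under $p$ each test accepts with probability at least $1-\eta$, so
$\langle\log F\rangle_p\ge\theta s\kappa$. Under $q$, condition on the two
messages. If they differ, the outcomes are independent and
$\langle f(z_i)\rangle\le\epsilon f(1)+(1-\epsilon)f(0)=1$. Concavity of the
$\theta$th power then gives $\langle F\rangle\le1$. If they coincide, which
has probability $2^{-n}$, we use $F\le2^{\theta sk}\le2^n$. Hence
$\langle F\rangle_q\le2$. The Gibbs variational inequality now yields
\begin{align}
I(L{:}R)\ge D(p\|q)&\ge\langle\log F\rangle_p-\log\langle F\rangle_q
\nonumber\\
&\ge\theta s\kappa-1,
\end{align}
which is Eq.~(\ref{key}). Thus Eqs.~(\ref{master}), (\ref{leak})
and~(\ref{lower}) hold for every $\eta$.

To finish the main result, note that $\kappa\ge(1-\eta)k-H_2(\eta)$, where
$H_2$ is the binary entropy. In the limit of Eq.~(\ref{sharp}) this gives
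$\kappa\geq[1-o(1)]k$, so Eq.~(\ref{lower}) meets Eq.~(\ref{upper}). For
$\eta,\epsilon\le\frac13$ it gives $\kappa\ge k/12$. Each party must send at
least one qubit, so $2G\ge G+2\ge(k/12)\log(3n/k)$. This completes the proof
of Eq.~(\ref{order}).

Equation~(\ref{leak}) bounds the information leaked to Roger, a standard
figure of merit for optical protocols~\cite{Arr16,Lov18}. Its proof needs only
finite entropies, so it also applies to light with no photon cutoff. A signal
with mean photon number at most $\mu$ in $N$ modes has entropy at most that of
the thermal state, which is below $\mu\log[e(1+N/\mu)]$. Every optical
protocol therefore obeys
\begin{equation}
2\mu\log[e(1+N/\mu)]\ge\kappa\log(3n/k)-2 .
\end{equation}
The left side increases with $\mu$. In the limit of Eq.~(\ref{sharp}), and for
$N/k\le(n/k)^{1+o(1)}$, this forces $2\mu\ge[1-o(1)]k$. Our beam-splitter
protocol is thus asymptotically optimal in leaked information and, for such
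mode numbers, in photon number.

\emph{Single photons.--}
We turn to constant error. Let Alice and Bob send one photon each, with
patterns $u_x$ and $u_y$, into the coincidence test of Ref.~\cite{Hor04} (see
Ref.~\cite{Jac17} for its multimode form). No coincidence occurs with
probability $[1+(u_x\cdot u_y)^2]/2$, and Roger accepts this event with
probability $1-\eta$. A small constant $\gamma$ then reaches any fixed errors
with
\begin{equation}\label{range}
(1-\eta)/2<\epsilon<1-\eta ,
\end{equation}
using $2\log n+O(1)$ qubits. In one-way communication, mixed states halve the
length to $\frac12\log n+O(1)$~\cite{Win04,Lal23}. We show that they offer no
such saving here. For fixed errors in the range~(\ref{range}),
\begin{equation}\label{single}
G=2\log n+O(\log\log n).
\end{equation}
The proof adapts Aaronson's learning argument~\cite{Aar05}, which
Ref.~\cite{Gav08} applied to protocols with one classical fingerprint.

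Put $\beta=1-\eta-\epsilon$ and $d=2^{g_A}$. Take a $\frac14$-net $\mathcal N$
of Alice's unit vectors with $|\mathcal N|\le81^d$. Every Hermitian $H$ then
satisfies $\|H\|\le2\max_{\phi\in\mathcal N}|\langle\phi|H|\phi\rangle|$. Each
$E_\phi=\langle\phi|E|\phi\rangle$ is an operator on $B$ with
$0\le E_\phi\le I$. For $y\ne y'$, the operator
$H=\Tr_B[E(I\otimes(\sigma_y-\sigma_{y'}))]$ has $\Tr(H\rho_y)\ge\beta$.
Hence
\begin{equation}\label{sep}
\max_{\phi\in\mathcal N}|\Tr E_\phi(\sigma_y-\sigma_{y'})|\ge\beta/2 .
\end{equation}

For a nonempty set $Y$ of messages, let $\omega$ maximize the entropy on the
convex hull of $\{\sigma_y\}_{y\in Y}$, and call the maximum $h(Y)$. For
$\sigma$ in this hull, set $\omega_\lambda=(1-\lambda)\omega+\lambda\sigma$
with $0<\lambda<1$. Then
\begin{equation*}
h(Y)\ge S(\omega_\lambda)\ge(1-\lambda)h(Y)+\lambda S(\sigma)
+\lambda D(\sigma\|\omega_\lambda).
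\end{equation*}
Pinsker's inequality and the limit $\lambda\to0$ give
\begin{equation}\label{pyth}
h(Y)-S(\sigma)\ge\|\sigma-\omega\|_1^2/(2\ln2).
\end{equation}

Consider the $2|\mathcal N|$ subsets
\begin{equation*}
Y_{\phi,\pm}=\{y\in Y:\pm\Tr E_\phi(\sigma_y-\omega)\ge\beta/4\}.
\end{equation*}
By Eq.~(\ref{sep}), they cover all but at most one element of $Y$. Any state
in the hull belonging to one subset has $\|\sigma-\omega\|_1\ge\beta/2$. By
Eq.~(\ref{pyth}), each nonempty subset therefore has
$h(Y_{\phi,\pm})\le h(Y)-\Delta$, where $\Delta=\beta^2/(8\ln2)$. Since
$h\ge0$, induction on $\lfloor h(Y)/\Delta\rfloor$ gives
$|Y|\le(1+2|\mathcal N|)^{\lfloor h(Y)/\Delta\rfloor}$. Take $Y=\{0,1\}^n$,
and use $h(Y)\le g_B$ and $1+2|\mathcal N|\le163^d$. We obtain
\begin{equation}
\beta^2n\le41\,g_B\,2^{g_A}.
\end{equation}
The same holds with $A$ and $B$ exchanged. Multiplying the two bounds gives
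$G+2\log G\ge2\log n-O(1)$, which proves Eq.~(\ref{single}).

\emph{Exponentially small errors.--}
At the opposite extreme, Eq.~(\ref{master}) is tight to within $O(\log n)$
qubits. For $\eta=0$ and $n/2\le k\le n$,
\begin{equation}\label{extreme}
n+k-2\le G\le n+k+\log n+O(1).
\end{equation}
The lower bound holds because the sum in Eq.~(\ref{master}) equals $n+k$.

For the upper bound we use two sets $U,V\subseteq\mathbb F_2^n$. Alice sends
$|U|^{-1/2}\sum_{a\in U}(-1)^{a\cdot x}|a\rangle$, and Bob sends the analogous
state for $V$ and $y$. Roger projects onto the span of the vectors
$\sum_{a+b=t}|a,b\rangle$, where $t\in\mathbb F_2^n$, $a\in U$ and $b\in V$.
For $x=y$ the amplitudes depend only on $a+b$, so he always accepts. Suppose
every $t$ has at least $r$ representations as $a+b$, and let
$\hat U(w)=\sum_{a\in U}(-1)^{a\cdot w}$. Parseval's identity gives
\begin{align}
P(x,y)&\le\frac1{r|U||V|}\sum_t\Big|\sum_{a+b=t}(-1)^{a\cdot(x+y)}\Big|^2
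\nonumber\\
&=\frac{2^{-n}}{r|U||V|}\sum_w\hat U(w+x+y)^2\,\hat V(w)^2. \label{fourier}
\end{align}

Put $K^2=Cn2^{n+k}$, with $C$ a large constant. If $K\ge2^n$, the parties
simply send $x$ and $y$. Otherwise, include each string in $U$, and separately
in $V$, independently with probability $K2^{-n}$. Bernstein's inequality and a
union bound show that some choice satisfies
\begin{gather*}
K/2\le|U|,|V|\le2K,\qquad r\ge\tfrac12Cn2^k,\\
\hat U(w)^2,\ \hat V(w)^2\le C'nK\quad(w\ne0),
\end{gather*}
where $C'$ is independent of $C$. For $x\ne y$, every term of the last sum in
Eq.~(\ref{fourier}) has a factor with nonzero argument. That sum is therefore
at most $C'nK2^n(|U|+|V|)$, so $P(x,y)\le(8C'/C)2^{-k}$. We take $C\ge8C'$.
The total length is at most $\log K^2+4$, which proves Eq.~(\ref{extreme}).

\emph{Shared entanglement.--}
Now allow any finite-dimensional shared state, with $m$ possible messages and
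$d$-dimensional fingerprints. The zero-error protocol of Ref.~\cite{Hor04} has
$m=4$ and $d=2$. For $m\ge d^2$, Ref.~\cite{Hor05} achieved the one-sided
error
\begin{equation}\label{ent}
\epsilon=\frac{m/d^2-1}{m-1}
\end{equation}
and asked for the minimum. A lower bound was later given for rank-one
acceptance tests~\cite{Li06}. We show that Eq.~(\ref{ent}) is the minimum over
all protocols.

Let $\tau_x$ be the joint state of Alice's fingerprint $A$ and everything $B'$
that Bob and Roger hold before Bob encodes. Let $\bar\tau$ be its average over
$x$. The state of $B'$ does not depend on $x$, so
\begin{equation}
\frac1m\sum_yD(\tau_y\|\bar\tau)=I(X{:}A|B')\le2\log d .
\end{equation}
Bob's encoding of $y$, followed by Roger's test, is a measurement on $AB'$. It
accepts $\tau_y$ with certainty and accepts $\bar\tau$ with probability at most
$[1+(m-1)\epsilon]/m$. Monotonicity of $D$ therefore gives
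$m/[1+(m-1)\epsilon]\le d^2$. Solving for $\epsilon$ shows that it is at least
the value in Eq.~(\ref{ent}).

For $m=2^n$ and $k\le n$, the optimal total length with entanglement is thus
$k+O(1)$. Comparison with Eq.~(\ref{sharp}) shows that, for one-sided error,
entanglement shortens fingerprints by the factor $[1+o(1)]\log(n/k)$.

\emph{Conclusions.--}
Without a shared resource, error $2^{-k}$ costs $[1+o(1)]k\log(n/k)$ qubits for
$1\ll k\ll n$, and one beam splitter suffices to reach this limit. We have
also found the leading term for the constant errors reachable with two photons
and for errors between $2^{-n}$ and $2^{-n/2}$, as well as the exact one-sided
optimum with entanglement.

Some constants remain open. For a fixed one-sided error $\epsilon\le\frac12$,
Eqs.~(\ref{lower}) and~(\ref{sym}) confine the coefficient of $\log n$ between
$k$ and $k+\frac12\log k+O(1)$ without fixing it. When $k/n$ is a constant
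below $\frac12$, we know $G$ only up to a constant factor. Our codes are
obtained by random choice, and the optical analysis assumes ideal components.

\emph{Note.--}
Buhrman \emph{et al.}~\cite{Buh01} proved their test nearly optimal for
comparing copies of \emph{unknown} states, and pointed out that this does not
cover fingerprints drawn from a known set. Equation~(\ref{lower}) holds for
every encoding. Repeated samples of a fingerprint appear in the classical
lower bound of Ref.~\cite{Bab97}, and entropy growth under doubling is a
familiar tool in additive combinatorics~\cite{Tao10}. Counts from both output
ports have been used before to handle noise~\cite{Arr14,Lip19}; our addition
is that a bright-port threshold reaches the limit over all protocols.
Suruga~\cite{Sur26} finds exact rates in a different limit, that of many
instances of a fixed function. A recent preprint~\cite{Ene26} bounds the
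energy that quantum protocols need to compare distant data. We have not
compared its bounds in detail with Eq.~(\ref{leak}), and they may overlap at
constant error.

\end{document}
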